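\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\div{\operatorname{div}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\Cl{\operatorname{Cl}}
\def\lin{\operatorname{lin}}
\def\ord{\operatorname{ord}}
\def\vol{\operatorname{vol}}
\def\hvol{\widehat{\operatorname{vol}}}
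\def\quot{/\!\!/}

\begin{document}

\title[Quotients among divisorial varieties and algebraic spaces]
{Categorical quotients among divisorial varieties\\ and algebraic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A'Campo-Neuen and Hausen determined the subtorus actions on toric
varieties that have a categorical quotient among divisorial varieties.
We extend their criterion to all reductive group actions on normal
varieties with finitely generated Cox ring. The candidate for the
quotient is built from faces of orbit cones. For complex varieties of
Fano type we also solve the problem among algebraic spaces, separated or
not. Here the main tool is the local volume of a log terminal
singularity. For subtorus actions on toric varieties, existence of a
quotient among all algebraic spaces is expressed by two conditions on
the fan.
\end{abstract}

\maketitle

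\section*{Introduction}

Let an algebraic group $G$ act on a variety $X$, and let $\cC$ be a class
of varieties or algebraic spaces. A {\it $\cC$-quotient\/} is an invariant
morphism from $X$ to a member of $\cC$ through which every other such
morphism factors uniquely. It need not exist, and its existence depends
on $\cC$, see~\cite{AH4}.

A'Campo-Neuen and Hausen studied this question for a subtorus acting on
a toric variety. They constructed a quotient $p$ in the category of toric
varieties~\cite{AH1} and treated the class of quasiprojective
varieties~\cite{AH2}. In~\cite{AH5} they passed to {\it divisorial\/}
varieties, those covered by affine complements of effective Cartier
divisors. Their theorem says that a quotient in this class exists
precisely when $q \circ p$ is surjective, where $q$ is the universal toric
morphism from the target of $p$ to a divisorial toric variety.

For toric $X$ and the classes of all varieties and all prevarieties,
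sufficient conditions and counterexamples are found in \cite{AC}
and~\cite{AH4}. Arzhantsev, Celik and Hausen~\cite{ACH} treated
actions for which every invariant hypersurface is the zero set of an
invariant function. There a quotient among varieties exists exactly when
a certain morphism has open image. Their hypothesis makes the quotient
quasiaffine.

In this article we remove the toric hypotheses on $X$ and on $G$ from the
theorem of~\cite{AH5}, and we admit algebraic spaces as targets. The class
$\cC$ only has to be {\it admissible}, that is, closed under products and
under passing to the source of a quasiaffine morphism. The role of
$q \circ p$ is taken by a {\it $\cC$-reduction\/}: an invariant morphism
$r \colon X \to Z$ with $Z \in \cC$ such that all invariant morphisms to
members of $\cC$ factor through a neighbourhood of $r(X)$. For
nonseparated classes, \'etale neighbourhoods are used; see
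Definition~\ref{reddef}.

Our first result concerns classes of varieties, such as the divisorial
ones, and holds in any characteristic. We attach to the action finitely
many combinatorial data $F$, called {\it face systems}, each with an
invariant morphism $r_F$.

\begin{thmA}
Let a reductive group act on a normal variety $X$ with finitely
generated Cox ring, and let $\cC$ be an admissible class of varieties.
There is a largest face system $F$ such that $r_F(X)$ has an open
neighbourhood in $\cC$, and $r_F$ is a $\cC$-reduction. A $\cC$-quotient
exists if and only if $r_F(X)$ is open, and then it is $X \to r_F(X)$.
\end{thmA}

Divisoriality is a convex-geometric condition on $F$, see
Proposition~\ref{divchar}, and the theorem of~\cite{AH5} is recovered in
Corollary~\ref{toricsep}. For algebraic spaces we obtain the following.
Here {\it $G$-connected\/} and {\it $G$-component\/} refer to the topology
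of invariant open sets.

\begin{thmB}
Let a reductive group $G$ act on a complex variety that is projective of
Fano type, or affine and log terminal. Let $X$ be a nonempty invariant
open subset. Then $X$ has a $\cC$-reduction $r \colon X \to Z$ for every
admissible class $\cC$ of algebraic spaces.
\begin{enumerate}
\item If the members of $\cC$ are separated, a $\cC$-quotient exists if and
only if $r(X)$ is open.
\item If $\cC$ is the class of all algebraic spaces, a $\cC$-quotient
exists if and only if, for every finite morphism $B \to Z$ with $B$ normal
and irreducible, each $G$-component of $X \times_Z B$ has a nonempty
$G$-connected generic fibre over $B$.
\end{enumerate}
\end{thmB}

This reduction is found by a minimality argument. In the toric setting
it can be computed, in any characteristic: a simple algorithm enlarges
each cone $\sigma$ of the fan $\Delta$ to a cone $c(\sigma)$. For a rational
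vector $v$, let $\Delta_v$ be the graph whose vertices are the $\sigma$
with $v \in c(\sigma)$ and whose edges are the face relations.

\begin{thmC}
For a subtorus action on the toric variety of a fan $\Delta$, the following
statements are equivalent:
\begin{enumerate}
\item There is a quotient among all algebraic spaces.
\item There is a quotient among prevarieties.
\item For every $v$ and every connected component $C$ of $\Delta_v$,
\begin{enumerate}
\item[(a)] we have $v \in \sigma + c(0)$ for some $\sigma \in C$,
\item[(b)] the $\sigma \in C$ with $v$ in the relative interior of
$c(\sigma)$ form a connected subgraph.
\end{enumerate}
\end{enumerate}
In this case both quotients are the toric prequotient. A quotient among
separated algebraic spaces exists if and only if the toric quotient is
surjective.
\end{thmC}

Section~\ref{s1} contains the formal properties of reductions. In
Sections~\ref{s2} and~\ref{s3} we introduce face systems and prove
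Theorem~A. Section~\ref{s4} constructs the reductions of Theorem~B. We
extend an invariant morphism to an affine one and then minimize an
invariant made of local volumes and isotropy groups. Section~\ref{s5}
gives the criterion for nonseparated quotients. In Section~\ref{s6} we
prove Theorem~C and give two examples, one of which shows that
reductions do not exist for arbitrary smooth $X$. Section~\ref{s7} states
the case that we leave open.

\section{Reductions and quotients}\label{s1}

The ground field $\KK$ is algebraically closed. A {\it space\/} is an
integral quasiseparated algebraic space of finite type over $\KK$; the
algebraic spaces of the introduction are meant in this sense. A
{\it prevariety\/} is a space that is a scheme, and a {\it variety\/} is a
separated prevariety. Points are $\KK$-points, and groups are linear
algebraic groups. The relative interior of a cone $\sigma$ is
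$\sigma^\circ$. Throughout, $X$ is a normal $G$-variety.

We use two standard facts. An \'etale morphism of spaces is an open
embedding if it is injective, or if it is birational and separated. A
dominant monomorphism from a space to a normal space is \'etale
\cite[18.10.2]{EGA}, and hence an open embedding.

In particular, if $r \colon X \to Z$ is surjective and $Z$ is normal, a
morphism $h$ from $Z$ to a space is determined by $h \circ r$. Indeed, $r$
factors through the equalizer of two such morphisms, and the second fact
applies to the closure of the image of $X$ in it.

\begin{definition}\label{reddef}
A class $\cC$ of spaces is {\it admissible\/} if it contains the point and
every space having a quasiaffine morphism to a product of two members.

A {\it $\cC$-reduction\/} of $X$ is a dominant invariant morphism
$r \colon X \to Z$ to a normal $Z \in \cC$ with the following property. For
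every invariant $f \colon X \to Y$ with $Y \in \cC$, there are a birational
\'etale morphism $Z' \to Z$ with $Z' \in \cC$, an invariant lift
$r' \colon X \to Z'$ of $r$, and a morphism $h \colon Z' \to Y$ with
$f = h \circ r'$.
\end{definition}

The quasiprojective varieties, divisorial varieties, varieties,
prevarieties, separated spaces and spaces each form an admissible class.
If the members of $\cC$ are separated, $Z'$ is just an open neighbourhood
of $r(X)$. In that case the notion is modelled on Bia\l ynicki-Birula's
quotients among dense constructible subsets, see \cite{BB} and~\cite{Ce}.

\begin{proposition}\label{crit}
Let $r \colon X \to Z$ be a $\cC$-reduction, where $\cC$ is admissible.
\begin{enumerate}
\item Any $\cC$-quotient $\pi \colon X \to Q$ is surjective, and the induced
morphism $Q \to Z$ is \'etale and birational.
\item If the members of $\cC$ are separated, a $\cC$-quotient exists if and
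only if $r(X)$ is open, and then it is $X \to r(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\pi$ missed a point, the identity of $Q$ would factor through the
complement of that point. So $\pi$ is surjective. Write $\pi = h \circ r'$
as in the definition, and $r' = \alpha \circ \pi$ with
$\alpha \colon Q \to Z'$. Then $h \circ \alpha$ is the identity. Thus $\alpha$
is a dominant monomorphism, hence an open embedding. This proves~(1).

In the situation of~(2), it follows that $Q \to Z$ is an open embedding
with image $r(X)$. Conversely, if $r(X)$ is open, it belongs to $\cC$ and
lies in every $Z'$.
\end{proof}

\section{Invariant divisors and orbit cones}\label{s2}

For a group $L$ of Weil divisors on $X$, set
$\mathcal{R}(L) := \bigoplus_{D \in L} \Gamma(X,\cO(D))$. We say that $X$ has
{\it finitely generated Cox ring\/} if $\mathcal{R}(L)$ is finitely
generated for some finitely generated $L$ mapping onto $\Cl(X)$.
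Completeness is not required, so all toric varieties qualify.

Let $K$ be the group of invariant Weil divisors modulo the divisors of
invariant rational functions. Sections~\ref{s2} and~\ref{s3} use only the
following condition, which makes sense for any group $G$.
\begin{itemize}
\item[$(*)$] There is a finitely generated group $K_0$ of invariant Weil
divisors mapping onto $K$ such that $A := \mathcal{R}(K_0)^G$ is finitely
generated.
\end{itemize}

\begin{lemma}\label{star}
If $G$ is reductive and $X$ has finitely generated Cox ring, then $(*)$
holds.
\end{lemma}

\begin{proof}
If $\div(h)$ is invariant, then $h(gx)/h(x)$ is a unit on $G \times X$, and
this unit determines $h$ up to an invariant factor. Units modulo locally
constant ones form a finitely generated group. If our unit is locally
constant, it is one of the finitely many characters of $G/G^0$. Hence
$K \to \Cl(X)$ has finitely generated kernel, and we can choose a finitely
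generated $K_0$ mapping onto $K$.

The algebra $\mathcal{R}(L+K_0)$ is generated over $\mathcal{R}(L)$ by finitely
many homogeneous units. So it is finitely generated, and so is its
Veronese subalgebra $\mathcal{R}(K_0)$, compare~\cite{Ba}. The reductive
group $G$ acts rationally on $\mathcal{R}(K_0)$, and the claim follows.
\end{proof}

Assume $(*)$. The letter $E$ always denotes an invariant effective Weil
divisor, and $[E]$ is its class in $K_\QQ$. Set
$$ X_E := X \setminus \Supp(E), \qquad R_E := \cO(X_E)^G, \qquad
p_E \colon X_E \to Y_E := \Spec(R_E). $$
In analogy with~\cite{BH}, the {\it orbit cone\/} $\omega(x) \subset K_\QQ$
of a point $x$ is the cone generated by the $[E]$ with $x \in X_E$. For
such an $E$, let $F_x(E)$ be the smallest face of $\omega(x)$ containing
$[E]$. It depends only on $\Supp(E)$ and grows with it.

Fix nonzero homogeneous generators of $A$, and let $D_1,\ldots,D_m$ be
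their zero divisors. Here the zero divisor of $a \in A_D$ is $\div(a)+D$.

\begin{lemma}\label{fg}
Each $Y_E$ is a normal affine variety, and $\omega(x)$ is generated by
the $[D_i]$ with $x \in X_{D_i}$.
\end{lemma}

\begin{proof}
Write $E$ as the zero divisor of a homogeneous $a \in A$. The normal ring
$R_E$ is the degree zero part of $A[1/a]$, so it is finitely generated.
Write $a = \sum a_j$, where the $a_j$ are multiples of monomials in the
generators and have the degree of $a$. The $a_j/a$ are regular on $X_E$
with sum $1$. So for $x \in X_E$, the zero divisor of some $a_j$ misses
$x$. It is a sum of $D_i$'s and has class $[E]$.
\end{proof}

We now glue all the $Y_E$. For $0 \ne h \in R_E$, let $X_{E,h} \subset X_E$ be
the set where $h \ne 0$. It equals $X_{E_1}$ for $E_1 = \div(h)+kE$ with $k$
large, and $R_{E_1} = R_E[1/h]$. For $y \in Y_E$, put
$$ S(y) := \{E'; \ X_{E,h} \subset X_{E'} \text{ for some } h \in R_E
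\text{ with } h(y) \ne 0\}. $$
This set does not change when $Y_E$ is replaced by a principal open
neighbourhood of $y$. It determines $y$ within $Y_E$, because the local
ring at $y$ is the union of the $R_{E'}$ with $E' \in S(y)$.

Suppose that $S(y) = S(y')$ for $y \in Y_E$ and $y' \in Y_{E'}$. Then we find
$h$ and $h'$, nonzero at $y$ and $y'$ respectively, with
$X_{E',h'} \subset X_{E,h} \subset X_{E'}$. Thus $\Spec(R_{E'}[1/h'])$ is a
common principal open neighbourhood of $y$ and $y'$. Consequently,
identifying points with the same set $S$ glues the $Y_E$ to a normal
scheme $\cZ$, locally of finite type, in which each $Y_E$ is open.

\begin{lemma}\label{label}
For $x \in X_E$ we have
$S(p_E(x)) = \{E'; \ x \in X_{E'}, \ [E'] \in F_x(E)\}$.
\end{lemma}

\begin{proof}
Let $x \in X_{E,h} = X_{E_1} \subset X_{E'}$. Since $[E_1] = k[E]$, we obtain
$F_x(E') \subset F_x(E_1) = F_x(E)$.

Conversely, let $x \in X_{E'}$ and $[E'] \in F_x(E)$. Then
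$k[E]-[E'] \in \omega(x)$ for large $k$. Clearing denominators and torsion,
we find an invariant rational function $h$ with
$$ \div(h) = lE' + E'' - lkE, \qquad l > 0, \quad x \in X_{E''}. $$
It satisfies $h \in R_E$ and $x \in X_{E,h} \subset X_{E'}$.
\end{proof}

\section{Face systems and the divisorial reduction}\label{s3}

We keep the assumption $(*)$.

\begin{definition}
A {\it face system\/} $F$ assigns to each $x \in X$ a face $F_x$ of
$\omega(x)$, such that $F_{gx} = F_x$ for $g \in G$ and
$F_x^\circ \subset F_y^\circ$ for all $y$ in some neighbourhood of $x$. Face
systems are ordered by pointwise inclusion.
\end{definition}

Call the connected components of the sets on which
$\{i; \ x \in X_{D_i}\}$ is constant the {\it strata\/} of $X$. On a stratum
$\omega$ is constant, so $F$ is locally constant and hence constant there.
Thus a face system is an invariant choice of one face $F_\Sigma$ per
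stratum $\Sigma$, with $F_\Sigma^\circ \subset F_{\Sigma'}^\circ$ whenever
$\Sigma$ meets the closure of $\Sigma'$. In particular, there are only
finitely many face systems.

Given $F$ and $x$, choose $E$ with $x \in X_E$ and $[E] \in F_x^\circ$, and
set $r_F(x) := p_E(x)$. By Lemma~\ref{label}, this point of $\cZ$ does not
depend on $E$. The same $E$ serves for all points near $x$. So we obtain
an invariant morphism
$$ r_F \colon X \to \cZ, $$
which dominates one component of $\cZ$. The next statement replaces the
Decomposition Lemma of~\cite{AH5}. The use of the divisors $E_V$ in its
proof is taken from~\cite{ACH}.

\begin{lemma}\label{decomp}
Every invariant morphism $f \colon X \to Y$ to a variety determines a face
system $F = F(f)$, an open neighbourhood $Y'$ of $r_F(X)$ in $\cZ$ and an
affine morphism of varieties $h \colon Y' \to Y$ with $f = h \circ r_F$.
\end{lemma}

\begin{proof}
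For an affine open $V \subset Y$ meeting $f(X)$, let $E_V$ be the sum of the
prime divisors in $X \setminus f^{-1}(V)$. By normality,
$\cO(f^{-1}(V))^G = R_{E_V}$. Hence $Y' := \Spec_Y (f_*\cO_X)^G$ is a variety
covered by the $Y_{E_V}$.

If $V' \subset V$ is the principal open set of a function $u$, then
$X_{E_{V'}} = X_{E_V,f^*u}$. So the embeddings $Y_{E_V} \subset \cZ$ glue to a
local isomorphism $Y' \to \cZ$. As $Y'$ is separated, this is an open
embedding.

On $f^{-1}(V)$, the map $X \to Y' \subset \cZ$ is $p_{E_V}$. By
Lemma~\ref{label}, the face $F_x := F_x(E_V)$ is independent of the choice
of $V \ni f(x)$. For $y$ near $x$ we have $F_x \subset \omega(y)$ by
Lemma~\ref{fg}, and $[E_V] \in F_x^\circ \cap F_y^\circ$. This implies
$F_x^\circ \subset F_y^\circ$. So $F$ is a face system, and $X \to Y'$ is $r_F$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{star}, condition $(*)$ holds. Say that $F$ is {\it of
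class\/} $\cC$ if $r_F(X)$ has an open neighbourhood $Z_F \in \cC$. By
Lemma~\ref{decomp}, this holds for $F(f)$ whenever the target of $f$ lies
in $\cC$.

For $F$ of class $\cC$, regard $r_F$ as a map to $Z_F$. We claim that
$F \subset F(r_F)$. Given $x$, take $E$ as in the definition of $r_F(x)$ and an
affine open $V \subset Y_E \cap Z_F$ containing $r_F(x)$. If $r_F(y) \in V$,
then $E \in S(r_F(y))$ and thus $y \in X_E$. Hence
$\Supp(E) \subset \Supp(E_V)$, which gives the claim.

Using products of affine open sets, one sees in the same way that the
face system of a pair $(f_1,f_2)$ contains $F(f_1)$ and $F(f_2)$. So the
face systems of class $\cC$ form a finite nonempty directed set. Let $F$ be
its largest element. For any invariant $f \colon X \to Y$ with $Y \in \cC$, the
pair $(r_F,f)$ has face system $F$. By Lemma~\ref{decomp}, $f$ factors
through a neighbourhood of $r_F(X)$. Thus $r_F \colon X \to Z_F$ is a
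$\cC$-reduction, and Proposition~\ref{crit} applies.
\end{proof}

We make the divisorial case explicit. Call $F$ {\it separated\/} if $r_F(X)$
has a separated open neighbourhood. This is a finite test. Let $Z$ be the
union of finitely many $Y_E$ that meet and cover $r_F(X)$, and consider the
closure of the diagonal of $Z \times Z$ minus the diagonal. Then $F$ is
separated if and only if each irreducible component of this set has a
projection to $Z$ whose closure misses $r_F(X)$.

Call $F$ {\it ample\/} if the vector space $\Lambda_F := \bigcap_x \lin(F_x)$
meets every $F_x^\circ$.

\begin{proposition}\label{divchar}
For the class of divisorial varieties, the face system of Theorem~A is
the largest separated ample face system.
\end{proposition}

\begin{proof}
Let $f \colon X \to Y$ be invariant with $Y$ divisorial. We show that
$F = F(f)$ is ample. Let $C$ be an effective Cartier divisor on $Y$ whose
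complement is affine and contains $f(x)$. Then $[f^*C] \in F_x^\circ$. For
any $y \in X$, choose an affine open $V \ni f(y)$ on which $C$ has an equation
$u$. Then $f^*C - \div(f^*u)$ is supported on $E_V$, so
$[f^*C] \in \lin(F_y)$. Hence $F$ is ample. The face system of Theorem~A
equals $F(r_F)$, so it is separated and ample.

It remains to show that, for ample $F$, the set $r_F(X)$ lies in a
divisorial open subprevariety of $\cZ$. For each stratum $\Sigma_i$, the set
$\Lambda_F \cap F_{\Sigma_i}^\circ$ is open and nonempty in $\Lambda_F$.
Choose a nonempty family of sums of $D_k$'s that miss $\Sigma_i$ and whose
classes lie in this set and span $\Lambda_F$. Let $E_i$ be the sum of this
family. The $Y_{E_i}$ cover $r_F(X)$.

For a suitable $l > 0$, each $lE_j$ is on $X_{E_i}$ the divisor of some
$h_{ij} \in R_{E_i}$. So $Y_{E_i+E_j}$ is the principal open set of $h_{ij}$ in
$Y_{E_i}$, and that of $h_{ji}$ in $Y_{E_j}$. It is the whole intersection
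$Y_{E_i} \cap Y_{E_j}$, because $E_i+E_j \in S(y)$ for each point $y$ of the
latter. For fixed $j$, the $h_{ij}$ therefore define an effective Cartier
divisor on $\bigcup_i Y_{E_i}$ with complement $Y_{E_j}$.
\end{proof}

The divisorial case of the following statement is
\cite[Theorem~6.2]{AH5}.

\begin{corollary}\label{toricsep}
Let $X$ be toric with big torus $T$, and let $G \subset T$ be a subtorus. With
$p$ and $q$ as in the introduction, $q \circ p$ is a reduction for the class
of divisorial varieties and $p$ is one for the class of varieties. In each
class, a quotient exists if and only if the reduction is surjective.
\end{corollary}

\begin{proof}
Take for $K_0$ the $T$-invariant divisors, and take characters as
generators of $A$. Then the $D_i$ and the strata are $T$-invariant. So $r_F$ is
equivariant for the translation action of $T$ on $\cZ$, and its image is
covered by affine toric varieties $Y_E$.

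Let $F$ be as in Theorem~A, and let $Z$ be the smallest $T$-invariant open
set containing $r_F(X)$. Any neighbourhood of $r_F(X)$ meets every orbit of
$Z$, so a general element of $T$ moves any two given points into it. Hence
$Z$ is separated. If $F$ is ample, $Z$ lies in the $T$-invariant divisorial
prevariety of the preceding proof.

An invariant toric morphism to a member of our class factors through a
neighbourhood of $r_F(X)$, and by equivariance through $Z$. This is the
universal property of $q \circ p$, respectively $p$. Finally, $r_F(X)$ is
$T$-invariant, so it is open only if it equals~$Z$.
\end{proof}

\section{Morphisms to algebraic spaces}\label{s4}

In this section $G$ is reductive and $X$ is an invariant open subset of an
affine $G$-variety $\overline{X}$ of dimension $n \ge 1$. We assume that
$\overline{X}$ is smooth, or that $\KK = \CC$ and $\overline{X}$ is log
terminal. The latter includes that $K_{\overline{X}}$ is $\QQ$-Cartier.

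\begin{lemma}\label{etalefg}
Let $U$ be a variety \'etale over $\overline{X}$. Then
$U^+ := \Spec(\cO(U))$ is a normal variety containing $U$ as an open set
with complement of codimension at least two. In the smooth case
$U^+ \to \overline{X}$ is \'etale, and in the log terminal case $U^+$ is log
terminal.
\end{lemma}

\begin{proof}
By Zariski's Main Theorem, $U$ is open in the normalization $X'$ of
$\overline{X}$ in $\KK(U)$. For a morphism from a normal variety to a smooth
one, the inclusion of the \'etale locus is an affine morphism~\cite{SP}. So
if $\overline{X}$ is smooth, the \'etale locus of $X'$ is smooth and affine.
Removing from it the prime divisors that miss $U$ yields $U^+$.

In the log terminal case, take a projective log resolution
$\widetilde{X} \to X'$ such that the exceptional locus and the preimage of
$X' \setminus U$ together form a reduced simple normal crossing divisor
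$D = \sum D_i$. For $g \colon \widetilde{X} \to \overline{X}$ we have
$K_{\widetilde{X}} = g^*K_{\overline{X}} + \sum a_iD_i$ with all $a_i > -1$,
see \cite[Proposition~5.20]{KM}. Choose a rational $0 \le b < 1$ with all
$a_i+b > 0$, and a sufficiently divisible $l$. Then
$$ M := l\,(K_{\widetilde{X}} + bD - g^*K_{\overline{X}}) $$
is effective with support $D$. The pair $(\widetilde{X},bD)$ is klt, and
every divisor is big over $\overline{X}$. Hence its log canonical ring over
$\overline{X}$ is finitely generated \cite[Theorem~1.2]{BCHM}, and so is
$\bigoplus_{k \ge 0} H^0(\widetilde{X},kM)$. This ring maps onto
$\cO(\widetilde{X} \setminus D) = \cO(U)$.

Now $U$ is open in the normal affine variety $U^+$ and has the same regular
functions, so its complement contains no divisor. Thus $K_{U^+}$ is the
pullback of $K_{\overline{X}}$, and the same discrepancy estimate shows
that $U^+$ is log terminal.
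\end{proof}

For an invariant morphism $f \colon X \to Y$ to a space, set
$$ W_f := \Spec_Y (f_*\cO_X), \qquad Z_f := \Spec_Y (f_*\cO_X)^G. $$
If $V \to Y$ is \'etale with $V$ affine, then $X \times_Y V$ is separated, being
a subfunctor of $X \times V$. So it is a finite disjoint union of varieties
\'etale over $\overline{X}$, and Lemma~\ref{etalefg} applies. We conclude
that $W_f$ and $Z_f$ are normal spaces, affine over $Y$, and that $X$ is open
in $W_f$ with complement of codimension at least two. The group $G$ acts on
$W_f$, and over each affine \'etale chart of $Z_f$ the map
$q_f \colon W_f \to Z_f$ is the usual affine quotient. Restriction of functions
from $\overline{X}$ to $X$ defines an equivariant morphism
$$ \varphi_f \colon W_f \to \overline{X} $$
extending the inclusion of $X$. In the smooth case it is \'etale.

We compare such quotients by Luna's Fundamental Lemma, see \cite{Lu} and
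\cite[Proposition~4.13]{AHR}. It concerns an equivariant morphism
$\psi \colon W' \to W$ of normal affine varieties, for linearly reductive $G$.
Suppose that $\psi$ is \'etale at $w$, and that $w$ and $\psi(w)$ have closed
orbits and equal isotropy group schemes. Then $W' \quot G \to W \quot G$ is
\'etale near the image of $w$, and there $W'$ is the pullback of $W$.

For the rest of the section let $\KK = \CC$. Let $w$ be a point of an
$n$-dimensional log terminal variety, with local ring $(R,\fm)$. For a
divisorial valuation $v$ centred at $w$, let $A(v)$ be its log discrepancy,
and set
$$ \fa_k(v) := \{h \in R; \ v(h) \ge k\}, \qquad
\vol(v) := \lim_{k \to \infty} \frac{n!}{k^n} \dim R/\fa_k(v). $$
The {\it local volume\/} $\hvol(w)$ of Li~\cite{Li} is the infimum of
$\vol(v)$ over these valuations, scaled so that $A(v) = 1$; that divisorial
valuations suffice is shown in~\cite{LiXu}. We need four known facts.
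\begin{enumerate}
\item[(V1)] We have $0 < \hvol(w) \le n^n$, see \cite{Li} and
\cite[Theorem~1.6]{LX}. By \cite[Theorem~27]{Liu}, $\hvol(w)$ is the
infimum of ${\rm lct}(\fa)^n e(\fa)$ over the $\fm$-primary ideals $\fa$, so
it is preserved by \'etale morphisms.
\item[(V2)] The function $\hvol$ is lower semicontinuous in the Zariski
topology \cite[Theorem~1]{BL}.
\item[(V3)] The set of local volumes in dimension $n$ has no accumulation
point other than $0$ \cite[Theorem~1.2]{XZ}.
\item[(V4)] There is an integer $C > 0$, depending only on $w$, with
$v(h) \le C \, A(v) \ord_\fm(h)$ for all $v$ and all $h \in R$
\cite[Theorem~3.1]{Li}.
\end{enumerate}

The next lemma was proved by Liu and Xu for birational morphisms and for
Galois covers \cite[Section~2]{LX}. Charts of algebraic spaces lead to
arbitrary generically finite morphisms, so we give a proof.

\begin{lemma}\label{volume}
Let $\psi \colon W' \to W$ be a morphism of $n$-dimensional log terminal
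varieties that is \'etale outside a set of codimension two. Then
$\hvol(w') \ge \hvol(\psi(w'))$ for all $w' \in W'$, with equality only if
$\psi$ is \'etale at $w'$.
\end{lemma}

\begin{proof}
Let $(R,\fm) \subset (R',\fm')$ be the two local rings. Let $v'$ be divisorial
and centred at $w'$, with $A(v') = 1$, and let $v$ be its restriction. Since
$K_{W'} = \psi^*K_W$, we have $A(v) = 1$, see the proof of
\cite[Proposition~5.20]{KM}. As $\fa_k(v) = R \cap \fa_k(v')$, we have
$$ \dim R'/\fa_k(v') - \dim R/\fa_k(v) = \dim R'/(R+\fa_k(v')). $$
This gives the inequality.

Suppose that $\psi$ is not \'etale at $w'$. We claim that some $\fm'$-primary
ideal $I \supset \fm R'$ has multiplicity $e(I) > e(\fm)$. If $\fm R'$ is
$\fm'$-primary, the completions form a finite extension of normal domains.
Its degree $d$ is at least two, and $e(\fm R') = d\,e(\fm)$. Otherwise the
colength of $I = \fm R' + (\fm')^j$ tends to infinity with $j$. It is at most
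$e(I)$, because $R'$ is Cohen--Macaulay. The claim follows.

Choose $j$ with $(\fm')^j \subset I$, and let $C$ be the constant of (V4) for
$w'$. Then $\fa_{Cjk}(v') \subset I^k$. Since $\fm^k \subset I^k$, we obtain
$$ \dim R'/(R+\fa_{Cjk}(v')) \ \ge \ \dim R'/I^k - \dim R/\fm^k. $$
Thus $\vol(v') - \vol(v) \ge (e(I)-e(\fm))/(Cj)^n$. This bound is positive and
independent of $v'$.
\end{proof}

\begin{theorem}\label{redexists}
If $\KK = \CC$ and $\overline{X}$ is log terminal, then $X$ has a
$\cC$-reduction for every admissible class $\cC$.
\end{theorem}

\begin{proof}
By (V1), (V2) and noetherianity, $\hvol$ has a positive lower bound on
$\overline{X}$. By Lemma~\ref{volume}, applied to $\varphi_f$ on \'etale
charts, the same bound holds on every $W_f$. So by (V1) and (V3), only
finitely many local volumes occur on all the $W_f$ together. Hence the
triples
$$ \nu(w) := \bigl(-\hvol(w), \ \dim G_w, \ |G_w/G_w^0| \bigr),
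\qquad w \in W_f, $$
ordered lexicographically, lie in a fixed well ordered set.

Let $Gw$ be the closed orbit in a fibre of $q_f$. The set where
$\hvol < \hvol(w)$ is closed and invariant and misses $Gw$. So its image is
closed and misses $q_f(w)$. By Luna's slice theorem~\cite{Lu}, all isotropy
groups over a neighbourhood of $q_f(w)$ are conjugate to subgroups of $G_w$.
Therefore $\nu \le \nu(w)$ holds over a neighbourhood of $q_f(w)$. Within the
fibre itself, equality holds only on $Gw$, because the other orbits have
larger dimension. It follows that
$$ \mu_f(x) := \max \{\nu(w); \ q_f(w) = q_f(x)\} $$
is an upper semicontinuous function on $X$.

Suppose that $f$ factors through an invariant morphism $g$. This induces an
equivariant morphism $\psi \colon W_g \to W_f$ that is the identity on $X$, and
a morphism $Z_g \to Z_f$. Let $w$ lie in the closed orbit of the $q_g$-fibre
through $x$. By Lemma~\ref{volume} and the inclusion $G_w \subset G_{\psi(w)}$,
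$$ \mu_g(x) = \nu(w) \le \nu(\psi(w)) \le \mu_f(x). $$
If $\mu_g(x) = \mu_f(x)$, then $\psi$ is \'etale at $w$, it preserves the isotropy
group, and $\psi(w)$ has a closed orbit. By the Fundamental Lemma,
$Z_g \to Z_f$ is then \'etale at $q_g(x)$.

A decreasing sequence of upper semicontinuous functions from a noetherian
space to a well ordered set is eventually constant. Indeed, on an
irreducible closed set the minima become constant, and from then on the
functions agree on a fixed dense open subset; now use noetherian
induction. Also, every ascending chain of fields between $\CC$ and $\CC(X)$
terminates.

So there is an invariant $f$ with target in $\cC$ such that
$\mu_g = \mu_f$ and $\CC(Z_g) = \CC(Z_f)$ hold for every invariant $g$, with
target in $\cC$, through which $f$ factors. Given any invariant $f_1$ with target
in $\cC$, apply this to $g = (f,f_1)$. The \'etale locus $Z'$ of the birational
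morphism $Z_g \to Z_f$ belongs to $\cC$ and contains the image of $X$, and
$f_1$ factors through it. Thus $X \to Z_f$ is a $\cC$-reduction.
\end{proof}

Recall that a normal projective variety $X'$ is of {\it Fano type\/} if
$-(K_{X'}+D)$ is ample for some klt pair $(X',D)$ with $D \ge 0$.

\begin{corollary}\label{fano}
Let $X'$ be a complex projective $G$-variety of Fano type. Every nonempty
invariant open subset of $X'$ has a $\cC$-reduction for every admissible
class $\cC$.
\end{corollary}

\begin{proof}
The Cox ring of $X'$ is finitely generated, and its spectrum $\overline{X}$
is Gorenstein and log terminal, see \cite{GOST} and~\cite{Br}. The variety
$X'$ is the good quotient of an open subset of $\overline{X}$ by a
diagonalizable group $H$. The $G$-action lifts to an action on $\overline{X}$
of an extension $\Gamma$ of $G$ by $H$, see \cite[Theorem~4.2.4.1]{ADHL}. Good
quotients by $H$ are categorical for morphisms to algebraic spaces
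\cite[Theorem~6.6]{Al}. So $G$-invariant morphisms on an open subset of $X'$
correspond to $\Gamma$-invariant morphisms on its preimage, and
Theorem~\ref{redexists} applies.
\end{proof}

\section{Nonseparated quotients}\label{s5}

Here $\KK$ and the normal $G$-variety $X$ are arbitrary again. Adapting a
notion of~\cite{AH4}, we call $X \to Z$ {\it weakly proper\/} if the following
holds. For every smooth curve $B \to Z$ and every $b \in B$, there is a
nonconstant morphism of smooth curves $B' \to B$, with $b$ in its image, such
that $B' \to Z$ lifts to $X$. Such a morphism is surjective, and the property
is stable under base change. Testing on curves shows that a constructible
set with open preimage is open.

Let $X \to Z$ be invariant with $Z$ normal, let $\beta \colon B \to Z$ be finite,
and let $I$ be a finite set. Write $X_B := X \times_Z B$. The constructible
\'etale sheaf $\beta_*I$ is represented by a finite disjoint union $Z(B,I)$ of
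normal spaces \'etale over $Z$. Since $\beta_*$ commutes with base change,
invariant lifts $X \to Z(B,I)$ correspond to invariant locally constant maps
$X_B \to I$. If $\beta$ is a closed embedding, $Z(B,I)$ consists of copies of $Z$
glued along $Z \setminus B$.

\begin{lemma}\label{connected}
Let $\pi \colon X \to Q$ be a quotient among all spaces, with $Q$ normal. Then
$X_B$ is $G$-connected for every space $B$ finite over $Q$. For a quotient among
prevarieties, this holds for irreducible closed $B \subset Q$.
\end{lemma}

\begin{proof}
An invariant locally constant map $X_B \to I = \{0,1\}$ gives a lift of $\pi$ to
a component of $Q(B,I)$. This lift equals $s \circ \pi$ for some morphism $s$,
which is a section by uniqueness. So the given map comes from a locally
constant map on $B$, and hence it is constant.
\end{proof}

\begin{lemma}\label{curves}
Let $r \colon X \to Z$ be invariant. Suppose that for every normal
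one-dimensional space $B$ finite over $Z$, each $G$-component of $X_B$ dominates
$B$. Then every invariant lift $r' \colon X \to Z'$ to a space \'etale over $Z$
has open image and is weakly proper onto it.
\end{lemma}

\begin{proof}
It suffices to lift, as in the definition, a nonconstant curve
$B_0 \to Z'$ at a point $b$ mapping into $r'(X)$. By Zariski's Main Theorem,
$B_0$ is open in a normal space $B$ finite over $Z$. The set
$X \times_{Z'} B_0$ is open in $X_B$. Its fibre $P$ over $b$ is nonempty and
invariant, and it is open and closed in the fibre of $X_B$. By assumption,
$P$ is not open in $X_B$. So it meets an irreducible component dominating $B$.
A curve in this component that meets $P$ and dominates $B$ gives the lift.
\end{proof}

\begin{theorem}\label{nonsep}
Let $r \colon X \to Z$ be a reduction for the class of all spaces. The
following statements are equivalent:
\begin{enumerate}
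\item $X$ has a quotient among all spaces.
\item Some invariant lift $r' \colon X \to Z'$ of $r$ to a space \'etale over $Z$
is weakly proper with $G$-connected fibres.
\item For every normal space $B$ finite over $Z$, each $G$-component of $X_B$
has a nonempty $G$-connected generic fibre over $B$.
\end{enumerate}
Any $r'$ as in (2) is the quotient.
\end{theorem}

\begin{proof}
Assume (1). The quotient space $Q$ is \'etale over $Z$ by
Proposition~\ref{crit}. Lemma~\ref{connected}, applied to points and curves,
and Lemma~\ref{curves} show that $X \to Q$ is as in~(2).

Assume (2), and let $r'' \colon X \to Z''$ be any invariant lift of $r$ to a space
\'etale over $Z$. The map $s := (r',r'')$ to $P := Z' \times_Z Z''$ is constant on
the fibres of $r'$. Hence the preimage of $s(X)$ under $X \times_{Z'} P \to P$ is
the graph of $s$, which is open. By weak properness, $s(X)$ is open in $P$. It
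is \'etale and bijective over $Z'$, so it is isomorphic to $Z'$. Thus $r''$
factors through $r'$. Since $r$ is a reduction, every invariant morphism does.
Uniqueness was noted in Section~\ref{s1}. This proves (1) and the last
assertion.

Still assuming (2), we see that the $G$-components of $X_B$ are the preimages
of the connected components of $Z' \times_Z B$. The latter are \'etale over $B$,
so they are irreducible and dominate $B$. A decomposition of the generic
fibre over one of them would spread to general fibres. This gives~(3).

Assume (3). For an invariant lift $r'$ to a space \'etale over $Z$, let
$\Sigma(r')$ be the closure of the set of points of $Z$ over which $r'$ has a
fibre with more than one $G$-component. Choose $r'$ with $\Sigma(r')$ minimal,
and suppose that this set has an irreducible component $\Sigma$. Take a normal
space $B$, finite and surjective over $\Sigma$, such that the connected
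components of the generic fibre of $X_B \to B$ are geometrically connected.

Let $I$ be the set of $G$-components of $X_B$. By (3) and \cite[9.7.8]{EGA}, each
of them has $G$-connected general fibres over $B$. The map $X_B \to I$ gives a
lift $r_1 \colon X \to Z(B,I)$. Over a general $z \in \Sigma$, the nonempty fibres
of $r_1$ are exactly the $G$-components of $r^{-1}(z)$. The fibres of any lift
are unions of $G$-components of fibres of $r$. So the lift $(r',r_1)$ to a
component of $Z' \times_Z Z(B,I)$ contradicts minimality. Hence $\Sigma(r')$ is
empty. By Lemma~\ref{curves}, the map $X \to r'(X)$ is as in~(2).
\end{proof}

Theorem~B now follows from Theorem~\ref{redexists}, Corollary~\ref{fano},
Proposition~\ref{crit} and Theorem~\ref{nonsep}.

\section{Subtorus actions and examples}\label{s6}

Let $X$ be the toric variety of a fan $\Delta$ in a lattice $N$, with big torus
$T$. We write $U_\sigma$, $O_\sigma$ and $x_\sigma$ for the affine chart, the orbit
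and the distinguished point of a cone $\sigma$, and $\lambda_v$ for the
one-parameter subgroup of $v \in N$. Let $G \subset T$ be the subtorus of a
subspace $N_G \subset N_\QQ$.

\begin{definition}
A {\it cone system\/} assigns to each $\sigma \in \Delta$ a polyhedral cone
$c(\sigma) \subset N_\QQ$ containing $N_G$, such that
$\sigma^\circ \subset c(\sigma)^\circ$, and $c(\tau)$ is a face of $c(\sigma)$
whenever $\tau$ is a face of $\sigma$.
\end{definition}

There is a smallest cone system. Start with $c(\sigma) = \sigma + N_G$. For a face
$\tau$ of $\sigma$, replace $c(\sigma)$ by $c(\sigma)+c(\tau)$, and then $c(\tau)$ by
the smallest face of $c(\sigma)$ containing $\tau$. This step preserves the
condition on relative interiors, and it preserves containment in any given
cone system. The cones only grow, and they are generated by $N_G$ and rays of
$\Delta$. So repetition ends with the smallest cone system, which we denote
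by $c$ from now on.

All $c(\sigma)$ have the minimal face $c(0)$, and they define affine toric
varieties $U_{c(\sigma)}$ for the lattice $N/(N \cap c(0))$. Glue these by the
identifications generated by the inclusions $U_{c(\tau)} \subset U_{c(\sigma)}$,
for $\tau$ a face of $\sigma$. We obtain a toric prevariety $Z$ and a toric
morphism
$$ r \colon X \to Z. $$
Any invariant toric morphism to a toric prevariety gives a cone system:
assign to $\sigma$ the preimage of the cone of the orbit to which $O_\sigma$ is
mapped. So the morphism factors through $r$. Thus $r$ is the {\it toric
prequotient\/} of~\cite{AH3}.

\begin{proposition}\label{toricred}
The map $r$ is a reduction for the class of all spaces and for the class of
prevarieties. Moreover, every invariant morphism from $X$ to a separated
space factors through an invariant morphism to a variety.
\end{proposition}

\begin{proof}
We use Cox's construction~\cite{Co} for the surjection
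$\ZZ^{\Delta(1)} \oplus N \to N$. It presents $X$ as the good quotient, by a torus,
of an open toric subset $\widehat{X}$ of $\overline{X} := \KK^{\Delta(1)} \times T$.
The preimage $\Gamma$ of $G$ in the big torus of $\overline{X}$ is a torus. Let
$f \colon X \to Y$ be invariant, and apply Section~\ref{s4} to the
$\Gamma$-invariant map $\widehat{X} \to Y$. We obtain an \'etale map
$\varphi \colon W \to \overline{X}$ and a quotient $W \to Y'$ with $Y'$ affine over $Y$.
By \cite[Theorem~6.6]{Al}, $f$ lifts to an invariant map $X \to Y'$.

Fix $x \in \widehat{X}$. Choose a one-parameter subgroup $\lambda$ of $\Gamma$ such
that $w = \lim_{t \to 0} \lambda(t)x$ lies in the closed orbit of the fibre of
$W \to Y'$ through $x$. Let $\delta$ be the cone with $\varphi(w) \in O_\delta$. The
isotropy group $T_\delta$ of $\varphi(w)$ in the big torus is itself a torus.

We claim that $\Gamma_w = \Gamma_{\varphi(w)}$. As $\varphi$ is \'etale, the first group
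scheme is open in the second. So it suffices to show $\gamma w = w$ for
$\gamma \in \Gamma \cap T_\delta$. Let $P$ be the pullback of $W$ along
$$ \KK \times T_\delta \to \overline{X}, \qquad (t,s) \mapsto \lambda(t)sx, \qquad
(0,s) \mapsto \varphi(w). $$
Over $t \ne 0$, the inclusion $\widehat{X} \subset W$ defines an open section
$P_0 \subset P$. Since $P$ is smooth, the closure $P_1$ of $P_0$ is a connected
component. It contains $(0,1,w)$ and $(0,\gamma,\gamma w)$, hence both divisors
$\{0\} \times T_\delta \times \{w\}$ and $\{0\} \times T_\delta \times \{\gamma w\}$.
Neither divisor lies in the closure of $(P_1 \setminus P_0) \cap \{t \ne 0\}$. So
for general $s$, both $w$ and $\gamma w$ are limits of $\lambda(t)sx$. Such limits lie
in one fibre of $W \to Y'$, which is affine. Hence they coincide, and the claim
is proved.

The $\Gamma$-orbit of $\varphi(w)$ is closed in $U_\delta$. By the Fundamental Lemma,
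a neighbourhood of the image of $x$ in $Y'$ is \'etale over $U_\delta \quot \Gamma$,
and over this neighbourhood $W$ is the pullback of $U_\delta$.

Put $c_x := \delta + N_\Gamma$, so that $U_\delta \quot \Gamma = U_{c_x}$. Consider a point
$x' \in O_\tau$ near $x$, and let $\rho$ be the smallest face of $c_x$ containing
$\tau$. The closed orbit in the fibre of $U_\delta \to U_{c_x}$ through $x'$ lies in
$O_{\delta \cap \rho}$. Hence $c_{x'} = (\delta \cap \rho) + N_\Gamma = \rho$. This shows
that $c_x$ is constant on orbits of the big torus and defines a cone system
for $\widehat{X}$. For $\sigma \in \Delta$, take its value on the cone spanned by the
basis vectors of the rays of $\sigma$, and project to $N_\QQ$. This gives a cone
system $c'$ for $X$.

We have shown that $Y'$ is \'etale over $U_{c'(\sigma)}$ near the image of each point
of $O_\sigma$. These maps are birational, because $\KK(U_{c'(\sigma)})$ is
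algebraically closed in $\KK(X)$. If $Y$ is separated, they are open embeddings.
This proves the second assertion.

For the first, replace $f$ by $(f,r)$. Then $W$ maps to $Z$, and for $x$ over $O_\sigma$
the point $w$ is sent into $U_{c(\sigma)}$. So the characters regular on
$U_{c(\sigma)}$ are regular at $w$, hence at $\varphi(w)$. This means
$c'(\sigma) \subset c(\sigma)$, and minimality gives $c' = c$. Thus $Y' \to Z$ is
birational and \'etale near the image of $X$. If $Y$ is a prevariety, so is $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The statement on separated spaces follows from
Proposition~\ref{toricred}, Corollary~\ref{toricsep} and
Proposition~\ref{crit}.

By construction of $Z$, the components $C$ of $\Delta_v$ correspond to the orbits
of $Z$ whose cone $\rho$ satisfies $v \in \rho^\circ$. Here $C$ consists of the $\sigma$
for which $U_{c(\sigma)}$ contains the orbit. A fibre of $r$ over this orbit meets
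$O_\sigma$ exactly if $\sigma \in C$ and $c(\sigma) = \rho$. The intersection is then a
single orbit of the subtorus of $\lin(\rho)$. The closure of the piece in $O_\tau$
meets the piece in $O_\sigma$ exactly if $\tau$ is a face of $\sigma$. So (b) says that
the fibres of $r$ are connected.

Assume (3). By Theorem~\ref{nonsep}, statements (1) and (2) follow once $r$ is
weakly proper. Consider a curve germ in $Z$ with centre in the orbit of
$(\rho,C)$ and general point in the orbit of a face $\rho_0$ of $\rho$. After a base
change, it has the form $u\,\lambda_v(t)\,x_{\rho_0}$, where $t$ is a local parameter,
$u$ is a germ in $T$ and $v \in \rho^\circ \cap N$.

Choose $v_0 \in \rho_0^\circ \cap N$. By (a), passing to a face if necessary, there is
a $\sigma \in C$ with $v + kv_0 \in \sigma^\circ + c(0)$ for infinitely many $k \ge 0$.
Then $c(\sigma) = \rho$, and $v_0$ lies in the closed cone $\sigma + c(0)$. So
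$v_0 \in \tau^\circ + c(0)$ for a face $\tau$ of $\sigma$, and $c(\tau) = \rho_0$. Changing $v$
by $\lin(\rho_0)$ does not change the germ. After a further base change we may
thus assume $v \in \sigma \cap N$, and then $u\,\lambda_v(t)\,x_\tau$ is a lift.

Conversely, let $\pi \colon X \to Q$ be a quotient as in (1) or (2). By
Proposition~\ref{crit}, $\pi$ is surjective and $e \colon Q \to Z$ is \'etale. Each
$t \in T$ induces an automorphism of $Q$. We show that this action is algebraic.
Its graph is a constructible subset of
$$ \{(t,y,y') \in T \times Q \times Q; \ e(y') = t\,e(y)\}, $$
being the image of $T \times X$. It is open in each fibre over $T$. So it is open
over a dense open subset of $T$, see \cite[9.5.4]{EGA}, and by translation it
is open everywhere. Being \'etale and bijective over $T \times Q$, it is the graph
of a morphism.

By \cite[Theorem~4.1]{AHR}, each point of a space with a torus action has an
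equivariant affine \'etale neighbourhood. Take a connected one, $V \to Q$. Since
the isotropy group of the big orbit of $Z$ is a torus, $V \to Z$ is birational.
So $V$ is toric and open in $Q$. Thus $Q$ is a toric prevariety, and $\pi$ factors
through $r$. Hence $e$ has a left inverse and is an open embedding. Its image is
$T$-invariant and contains the closed orbit of every $U_{c(\sigma)}$. So $Q = Z$.

Now Lemma~\ref{connected} gives (b). For (a), we may assume
$v \in N \setminus c(0)$. Let $B$ be the closure of the image of $\lambda_v$ in $Z$, and
let $z \in B$ be the limit point belonging to $C$. By Lemma~\ref{connected},
$r^{-1}(B)$ is connected. So it contains an irreducible curve that dominates $B$
and meets $r^{-1}(z)$, say at a point of $O_\sigma$ with $\sigma \in C$. Take the orders
of the characters orthogonal to $c(0)$ along a branch at this point. They form
a vector of $(\sigma + c(0))/c(0)$ that is a nonzero multiple of $v$. The multiple
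is positive, because $v \in c(\sigma) \setminus c(0)$ implies $-v \notin c(\sigma)$. This
proves~(a).
\end{proof}

The first example shows that surjectivity is not the right criterion in
the nonseparated case.

\begin{example}
Let $X \subset \KK^4$ be the union of $\{x_3 \ne 0\}$ and $\{x_1x_2 \ne 0\}$, and let $G$ be
the kernel, on the big torus, of
$$ r \colon X \to \KK^2, \qquad (x_0,x_1,x_2,x_3) \mapsto (x_0x_1x_3, \ x_0x_2). $$
The common ray of the two maximal cones is mapped into the interior of the
quadrant. The algorithm shows that $r$ is the toric prequotient, and hence
also the toric quotient. It is surjective, so it is a quotient among
separated spaces. But $r^{-1}(0,1)$ is disconnected. So there is no quotient
among prevarieties or among all spaces.
\end{example}

The second example shows that Theorems~A and~B need some hypothesis on $X$.

\begin{example}\label{nagata}
Following Nagata~\cite{Na}, take a unipotent group $U \subset G := {\rm SL}(V)$ over
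$\CC$ such that $\cO(V)^U$ is not finitely generated. Then $X := G/U \times V$ is a
smooth quasiaffine $G$-variety with $\cO(X)^G = \cO(V)^U$. We claim that it has no
$\cC$-reduction for any admissible $\cC$.

Suppose that $X \to Z$ is one. Restrict it to $V = \{U\} \times V$, and let $z$ be the
image of $0$. The image of $\widehat{\cO}_{Z,z}$ in $\widehat{\cO}_{V,0}$ consists of
$U$-invariant power series. It contains $\cO(V)^U$, because $\cC$ contains the affine
line. Let $\fn \subset \cO(V)^U$ be the ideal spanned by the elements of positive
degree. The maximal ideal of $\widehat{\cO}_{Z,z}$ maps to $\prod_d (\fn/\fn^2)_d$, and
its square maps to zero. So the image has finite dimension, and it contains
$\fn/\fn^2$. This makes $\cO(V)^U$ finitely generated, a contradiction.
\end{example}

\section{An open problem}\label{s7}

Theorem~A allows arbitrary singularities of the Cox ring, but only varieties
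as targets. Theorem~B allows all algebraic spaces, but uses log terminality
twice: for finite generation in Lemma~\ref{etalefg}, and for termination in
Theorem~\ref{redexists}. By Example~\ref{nagata}, normality alone is not
enough. We have not been able to settle the case in between.

\begin{problem}
Does every reductive group action on a normal variety with finitely generated
Cox ring have a reduction for the class of separated algebraic spaces?
\end{problem}

\end{document}
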